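\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\de{\mathrm{d}}
\def\R{\mathbb R}
\def\e{\mathrm{e}}
\def\skw{\mathrm{skew}}

\title[A short proof of rigidity with variable exponent]{A short proof of geometric rigidity on Sobolev spaces with variable exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the geometric rigidity estimate of Almi, Caponi, Friedrich, and Solombrino for log-H\"older continuous exponents. We deduce it from the classical estimate for a constant exponent by a Vitali covering of superlevel sets, without using any theorem on variable exponent spaces. The same argument yields their Korn inequality and their rigidity estimate with mixed growth. In the latter, it removes the assumption that one exponent is a constant multiple of the other.
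\end{abstract}

\maketitle

\section{Introduction}

By a theorem of {\sc Liouville}, a smooth map on a domain whose gradient takes values in $SO(n)$ is a rigid motion. {\sc Friesecke, James, and M\"uller}~\cite{FJM} found the optimal quantitative form of this fact: on a bounded Lipschitz domain $\Omega\subset\R^n$, every $u\in W^{1,p}(\Omega;\R^n)$ admits a rotation $R$ with
\begin{equation}\label{eq:intro1}
\|\nabla u-R\|_{L^p(\Omega)}\le C\|d(\nabla u,SO(n))\|_{L^p(\Omega)}.
\end{equation}
They treated $p=2$, and the case $1<p<\infty$ is in~\cite{CS}. {\sc Conti, Dolzmann, and M\"uller}~\cite{CDM} then showed that a splitting $d(\nabla u,SO(n))=f+g$ induces a splitting
\begin{equation}\label{eq:intro2}
\nabla u-R=F+G,\qquad \|F\|_{L^p(\Omega)}\le C\|f\|_{L^p(\Omega)},\qquad \|G\|_{L^q(\Omega)}\le C\|g\|_{L^q(\Omega)},
\end{equation}
and proved the analogous form of Korn's inequality.

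These estimates supply the compactness needed to derive plate theories~\cite{FJM} and linearized elasticity~\cite{ADD,DNP} from nonlinear models. Among their extensions are versions for incompatible fields~\cite{CG}, for Jones domains~\cite{NR}, and with weights~\cite{HR}. A recent account is given in~\cite{Conti}. With heterogeneous materials in mind, {\sc Almi, Caponi, Friedrich, and Solombrino}~\cite{ACFS} proved~\eqref{eq:intro1} for log-H\"older continuous exponents $p(\cdot)$. They also obtained Korn's inequality with mixed growth for $p(\cdot)\le q(\cdot)$, and~\eqref{eq:intro2} for $q(\cdot)=\mu p(\cdot)$ with a constant $\mu\ge1$.

The purpose of this note is to prove these three theorems by one elementary argument. The proof of the first one in~\cite{ACFS} uses the constant exponent estimate~\eqref{eq:intro1} and retraces the scheme of~\cite{FJM} in $L^{p(\cdot)}$. This requires Lipschitz truncation, the maximal theorem and elliptic regularity in $L^{p(\cdot)}$, a Whitney covering, localization theorems for the norm, and a weighted Poincar\'e inequality in $L^{p(\cdot)}$. The mixed growth results require, in addition, Korn's inequality in $L^{p(\cdot)}$, an extension theorem, and an induction on $\mu$. Of all these tools we keep only~\eqref{eq:intro1} for constant exponents, which is replaced by the classical Korn inequality in the linear case. To it we add Lebesgue's differentiation theorem and Vitali's covering lemma.

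Our strategy is to work on one superlevel set at a time. After a normalization, the set where $|\nabla u-R|$ is much larger than $\lambda$ is covered by balls of volume at most $C/\lambda$, on which the mean of $|\nabla u-R|$ is at most of order $\lambda$ and the mean of $d(\nabla u,SO(n))$ is much smaller than $\lambda$. By~\eqref{eq:intro1}, the superlevel set fills only a small fraction of each ball. Since this is a statement about measure, we may discard a thin layer along $\partial\Omega$ and cover the rest of the ball by finitely many cones of a fixed shape. Thus interior and boundary balls are treated alike. Finally, log-H\"older continuity says that $\lambda^{p(x)}$ is constant on each ball up to a fixed factor. We can therefore multiply by this weight, sum over the balls, and integrate in $\lambda$.

The ingredients of this argument have a long history. The exit time covering, with the datum multiplied by a large constant, is due to {\sc Acerbi and Mingione}~\cite{AM}; see also the earlier level set method of~\cite{CP}. Freezing the exponent on small balls is the idea behind {\sc Diening}'s maximal theorem~\cite{Diening}, and it was combined with level set arguments for elliptic equations in~\cite{BO,BOW}. That oscillations need only be controlled outside a small fraction of each ball goes back to {\sc John} and {\sc Str\"omberg}, see~\cite{Stromberg}. Our main estimate, Proposition~\ref{prop:level}, is a variant of the Fefferman--Stein inequality~\cite{FS}. The closest result we know is the weighted version on John domains in~\cite{DRS}, see also~\cite{KV}. One could reach the first theorem of~\cite{ACFS} from there, but this route relies on a decomposition along chains of Whitney cubes, the weighted maximal theorem, and extrapolation~\cite{CFMP}, none of which is needed here. In the context of rigidity, {\sc Borken}~\cite{Borken} recently used a John--Nirenberg argument on superlevel sets to characterize the compact submanifolds of matrices that satisfy~\eqref{eq:intro1} for constant exponents.

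The rigidity estimate for a variable exponent is Theorem~\ref{thm:rig}, and Section~\ref{sec:rig} contains its proof. In Section~\ref{sec:mixed} we change the weight $\lambda^{p(x)}$ and obtain both mixed growth estimates (Theorem~\ref{thm:mixed}), with no relation between $p(\cdot)$ and $q(\cdot)$. The Appendix, on which nothing else depends, shows that it would be enough to know~\eqref{eq:intro1} on cubes. We do not revisit the application to linearized elasticity given in~\cite{ACFS}.

\section{Notation and preliminaries}

\subsection{Notation}
Throughout, $\Omega\subset\R^n$ is a bounded, connected, open set with Lipschitz boundary. We take $n\ge2$, since for $n=1$ the theorems are immediate. We write $\langle f\rangle_U$ for the mean of $f$ over $U$, and $\tau B:=B_{\tau r}(x)$ for a ball $B=B_r(x)$. For every constant $c$ we have
\begin{equation}\label{eq:mean}
\big\langle|f-\langle f\rangle_U|\big\rangle_U\le 2\langle|f-c|\rangle_U .
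\end{equation}
The letter $K$ stands for either $SO(n)$ or the space $\R^{n\times n}_{\skw}$ of skew-symmetric matrices, and $d(\cdot,K)$ is the Euclidean distance from $K$. Thus $d(\nabla u,\R^{n\times n}_{\skw})=|eu|$, where $eu:=\frac12(\nabla u+\nabla u^T)$. Dependence of a constant on $\Omega$ includes dependence on $n$.

\subsection{Variable exponents}
We denote by $\mathcal P^{\log}_b(\Omega)$ the set of bounded functions $p\colon\Omega\to[1,\infty)$ for which there is a constant $c_p\ge0$ with
\begin{equation}\label{eq:log}
|p(x)-p(y)|\le\frac{c_p}{\log(\e+1/|x-y|)}\quad\text{for all distinct $x,y\in\Omega$}.
\end{equation}
Since $\Omega$ is bounded, this is the class used in~\cite{ACFS}. We set $p^-:=\inf p$ and $p^+:=\sup p$. The space $L^{p(\cdot)}(\Omega)$ is defined by the norm
$$\|f\|_{L^{p(\cdot)}(\Omega)}:=\inf\Big\{m>0\,:\,\int_\Omega|f/m|^{p(x)}\,\de x\le1\Big\},$$
and $W^{1,p(\cdot)}$ consists of the functions that lie in $L^{p(\cdot)}$ together with their gradient. If $f\ne0$, the infimum is attained, by monotone convergence.

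We will use only two properties of $t^{p(x)}$, which are variants of standard conditions in~\cite{HH}. Given $1<\alpha\le\beta<\infty$ and $\gamma\ge1$, let $\Phi(\alpha,\beta,\gamma)$ be the class of continuous functions $\varphi\colon\Omega\times[0,\infty)\to[0,\infty)$ with $\varphi(\cdot,1)=1$ such that, for all $x,y\in\Omega$,
\begin{align}
&\tau^\alpha\varphi(x,t)\le\varphi(x,\tau t)\le\tau^\beta\varphi(x,t)&&\text{if $t\ge0$ and $\tau\ge1$},\label{eq:growth}\\
&\varphi(x,t)\le\gamma\,\varphi(y,t)&&\text{if $t\ge1$ and $t|x-y|^n\le1$}.\label{eq:freeze}
\end{align}
If $t\ge1$ and $0<t|x-y|^n\le1$, then $0\le\log t\le n\log(1/|x-y|)$, so that~\eqref{eq:log} gives
\begin{equation}\label{eq:pfreeze}
t^{|p(x)-p(y)|}\le\e^{nc_p}.
\end{equation}
Hence $t^{p(x)}$ belongs to $\Phi(p^-,p^+,\e^{nc_p})$ whenever $p\in\mathcal P^{\log}_b(\Omega)$ and $p^->1$.

\subsection{The estimates for a constant exponent}
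For $K=SO(n)$, the next statement is the rigidity estimate of~\cite[Theorem~3.1]{FJM} and~\cite[Section~2.4]{CS}. For $K=\R^{n\times n}_{\skw}$ it is Korn's inequality. Proofs of both can also be found in~\cite[Theorems~2.1 and~3.1]{Conti}.

\begin{theorem}\label{thm:classical}
Let $U\subset\R^n$ be a bounded Lipschitz domain and let $s\in(1,\infty)$. There is a constant $C(U,s)\ge1$ such that for every $u\in W^{1,s}(U;\R^n)$ some $A_U\in K$ satisfies
$$\|\nabla u-A_U\|_{L^s(U)}\le C(U,s)\|d(\nabla u,K)\|_{L^s(U)}.$$
\end{theorem}

\begin{remark}\label{rem:classical}
We record three standard complements.

(i) The same constant works on $a+rOU$ for all $a\in\R^n$, $r>0$, and $O\in O(n)$. To see this, consider $y\mapsto r^{-1}O^Tu(a+rOy)$ and note that $O^TKO=K$.

(ii) At the price of a factor $3$, one may replace $A_U$ by any $R\in K$ nearest to $\langle\nabla u\rangle_U$. Indeed, $|R-A_U|\le2|\langle\nabla u\rangle_U-A_U|\le2\langle|\nabla u-A_U|\rangle_U$.

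(iii) If $u\in W^{1,1}(U;\R^n)$ and $d(\nabla u,K)\in L^s(U)$, then $u\in W^{1,s}(U;\R^n)$. By the Sobolev embedding it suffices to see that $\nabla u\in L^s$. For $SO(n)$ this is clear. In the linear case the second derivatives of $u$ are combinations of first derivatives of $eu$, and a distribution on $U$ with gradient in $W^{-1,s}$ lies in $L^s$, see~\cite[Section~2]{AG}.
\end{remark}

\section{Geometric rigidity for a variable exponent}\label{sec:rig}

In this section we prove the following result, which is~\cite[Theorem~3.1]{ACFS}.

\begin{theorem}[Rigidity for a variable exponent]\label{thm:rig}
Let $p\in\mathcal P^{\log}_b(\Omega)$ with $p^->1$. There is a constant $C=C(\Omega,p^-,p^+,c_p)$ such that
$$\|\nabla u-R\|_{L^{p(\cdot)}(\Omega)}\le C\|d(\nabla u,SO(n))\|_{L^{p(\cdot)}(\Omega)}$$
for every $u\in W^{1,p(\cdot)}(\Omega;\R^n)$ and every $R\in SO(n)$ nearest to $\langle\nabla u\rangle_\Omega$.
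\end{theorem}

The proof has three parts:
\begin{itemize}
\item Lemma~\ref{lem:cones} covers most of $\Omega\cap B$, for a small ball $B$, by boundedly many cones.
\item Proposition~\ref{prop:level} estimates a scalar function whose oscillation on cones is small.
\item Proposition~\ref{prop:modular} applies this estimate to $|\nabla u-R|$.
\end{itemize}

By compactness of $\overline\Omega$ there are $r_0,L>0$ such that for every $x\in\Omega$, in suitable orthonormal coordinates $y=(y',y_n)$,
\begin{equation}\label{eq:chart}
\Omega\cap B_{3r_0}(x)=\{y\in B_{3r_0}(x)\,:\,y_n>\psi(y')\}
\end{equation}
with an $L$-Lipschitz function $\psi\colon\R^{n-1}\to\R$. If the ball lies in $\Omega$, a constant $\psi$ will do. The set
$$V:=\{y\in B_1(0)\,:\,y_n>L|y'|\}$$
is bounded, open, and convex, hence a Lipschitz domain. By a \emph{cone of size $r$} we mean a set $a+rOV$ with $a\in\R^n$ and $O\in O(n)$.

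\begin{lemma}[Covering by cones]\label{lem:cones}
For every $\varepsilon>0$ there is $N=N(\Omega,\varepsilon)\ge1$ with the following property. If $B=B_r(x)$ with $x\in\Omega$ and $r\le r_0$, then at most $N$ cones of size $r$, all contained in $\Omega\cap3B$, cover $\Omega\cap B$ up to a set of measure at most $\varepsilon|B|$.
\end{lemma}

\begin{proof}
We use the coordinates of~\eqref{eq:chart}. Fix a closed cube $Q\subset V$ with sides parallel to the axes and of length $\ell=\ell(n,L)$. For $\eta\in(0,1)$ let $Z$ be the set of points of the lattice $\eta r\ell\,\mathbb Z^n$ that lie in $\Omega\cap2B$. It has at most $(1+4/(\eta\ell))^n$ elements. Since $\psi$ is $L$-Lipschitz, $z+rV\subset\Omega\cap3B$ for every $z\in Z$.

Let $y\in B$ satisfy $y_n>\psi(y')+(1+L)\eta r$. The cube $y-\eta rQ$ contains a lattice point $z$. As $|z-y|<\eta r$, we have $z\in2B$ and $z_n>\psi(z')$, that is, $z\in Z$. Moreover, $y\in z+\eta rV\subset z+rV$. Hence the points of $\Omega\cap B$ missed by our cones satisfy $0<y_n-\psi(y')\le(1+L)\eta r$. They form a set of measure at most $(1+L)\eta r(2r)^{n-1}$, which is at most $\varepsilon|B|$ if $\eta=\eta(n,L,\varepsilon)$ is small.
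\end{proof}

The next proposition is the core of the proof.

\begin{proposition}[Level set estimate]\label{prop:level}
Let $1<s<\alpha\le\beta<\infty$ and $\gamma\ge1$. There are constants $\delta,C_0>0$, depending only on $\Omega,s,\alpha,\beta,\gamma$, with the following property. Let $0\le v\le H$ be measurable functions on $\Omega$ such that $\int_\Omega H^s\,\de x\le1$ and
\begin{equation}\label{eq:osc}
\big\langle|v-\langle v\rangle_U|\big\rangle_U\le\delta\,\langle H^s\rangle_U^{1/s}\quad\text{for every cone $U\subseteq\Omega$}.
\end{equation}
Then for every $\varphi\in\Phi(\alpha,\beta,\gamma)$
\begin{equation}\label{eq:level}
\int_\Omega\varphi(x,v)\,\de x\le\frac12\int_\Omega\varphi(x,H)\,\de x+C_0.
\end{equation}
\end{proposition}

\begin{proof}
We extend $H$ by zero to $\R^n$ and set $\kappa:=|B_3(0)|/|V|\ge1$. Let $\varepsilon>0$ be a number to be fixed at the end, let $N$ be given by Lemma~\ref{lem:cones}, and put $\delta:=\varepsilon/N$. Since $s>1$, there is $\lambda_0=\lambda_0(\Omega,s)\ge1$ such that
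\begin{equation}\label{eq:small}
\lambda\ge\lambda_0\ \text{ and }\ |B_r(0)|\le\lambda^{-s}\qquad\Longrightarrow\qquad 5r\le r_0\ \text{ and }\ \lambda(10r)^n\le1.
\end{equation}

{\bf Step 1.} Fix $\lambda\ge\lambda_0$ and let $E_\lambda:=\{x\in\Omega:v(x)>2\kappa\lambda\}$. For a.e.\ $x\in E_\lambda$, the continuous function $r\mapsto\langle H^s\rangle_{B_r(x)}$ tends to $H(x)^s>\lambda^s$ as $r\to0$, and to $0$ as $r\to\infty$. Take the largest radius at which it equals $\lambda^s$. The corresponding ball has measure at most $\lambda^{-s}$, so~\eqref{eq:small} applies to it. By Vitali's lemma we can select countably many disjoint balls $B_i$ of this kind such that the balls $5B_i$ cover almost all of $E_\lambda$. By the choice of the radii,
\begin{equation}\label{eq:exit}
\langle H^s\rangle_{B_i}=\lambda^s\qquad\text{and}\qquad\langle H^s\rangle_{15B_i}\le\lambda^s.
\end{equation}
The set $\{H\le\lambda/2\}$ contributes at most half of the first mean, so that
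\begin{equation}\label{eq:Bi}
|B_i|\le2\int_{B_i\cap\{H>\lambda/2\}}(H/\lambda)^s\,\de x.
\end{equation}

{\bf Step 2.} Apply Lemma~\ref{lem:cones} to $5B_i$ and let $U$ be one of the resulting cones. Then $U\subset\Omega\cap15B_i$ and $|15B_i|=\kappa|U|$, so~\eqref{eq:exit} gives
$$\langle v\rangle_U\le\langle H^s\rangle_U^{1/s}\le\kappa\lambda.$$
In particular, $v-\langle v\rangle_U>\kappa\lambda$ on $E_\lambda$. By Chebyshev's inequality and~\eqref{eq:osc} we get $|E_\lambda\cap U|\le\delta|U|\le\delta|5B_i|$. Adding up the cones and the uncovered set, we find
\begin{equation}\label{eq:density}
|E_\lambda\cap5B_i|\le(N\delta+\varepsilon)|5B_i|=2\cdot5^n\varepsilon|B_i|.
\end{equation}
By~\eqref{eq:freeze} and~\eqref{eq:small}, the supremum of $\varphi(\cdot,\lambda)$ on $\Omega\cap5B_i$ is at most $\gamma$ times its infimum there. We combine~\eqref{eq:density} with~\eqref{eq:Bi}, multiply by this supremum, and sum over $i$. As the balls $B_i$ are disjoint, we obtain
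\begin{equation}\label{eq:good}
\int_{\{v>2\kappa\lambda\}}\varphi(x,\lambda)\,\de x\le4\cdot5^n\gamma\,\varepsilon\int_{\{H>\lambda/2\}}\varphi(x,\lambda)\,(H/\lambda)^s\,\de x\quad\text{for all $\lambda\ge\lambda_0$}.
\end{equation}

{\bf Step 3.} We integrate~\eqref{eq:good} over $(\lambda_0,\infty)$ against $\de\lambda/\lambda$ and exchange the order of integration. By~\eqref{eq:growth}, at points where $v>4\kappa\lambda_0$ the inner integral on the left is at least
$$\int_{v/(4\kappa)}^{v/(2\kappa)}\varphi(x,\lambda)\,\frac{\de\lambda}{\lambda}\ge\frac12\,\varphi\Big(x,\frac{v}{4\kappa}\Big)\ge\frac{\varphi(x,v)}{2(4\kappa)^\beta}.$$
Again by~\eqref{eq:growth}, at points where $H>0$ the inner integral on the right is at most
$$\int_0^{2H}\varphi(x,\lambda)\Big(\frac H\lambda\Big)^s\frac{\de\lambda}{\lambda}\le\varphi(x,2H)\int_0^{2H}\Big(\frac{\lambda}{2H}\Big)^{\alpha-s}\frac{\de\lambda}{\lambda}\le\frac{2^\beta}{\alpha-s}\,\varphi(x,H).$$
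Therefore
$$\int_{\{v>4\kappa\lambda_0\}}\varphi(x,v)\,\de x\le\frac{8\cdot5^n\gamma(8\kappa)^\beta}{\alpha-s}\,\varepsilon\int_\Omega\varphi(x,H)\,\de x.$$
We fix $\varepsilon$ so that the factor on the right equals $\frac12$. On the rest of $\Omega$ we have $\varphi(x,v)\le(4\kappa\lambda_0)^\beta$, and~\eqref{eq:level} follows with $C_0:=(4\kappa\lambda_0)^\beta|\Omega|$.
\end{proof}

We now bring in Theorem~\ref{thm:classical}. With Section~\ref{sec:mixed} in view, we allow both choices of $K$.

\begin{proposition}\label{prop:modular}
Let $\varphi\in\Phi(\alpha,\beta,\gamma)$. There is a constant $C=C(\Omega,\alpha,\beta,\gamma)$ such that for every $u\in W^{1,1}(\Omega;\R^n)$, every $R\in K$ nearest to $\langle\nabla u\rangle_\Omega$, and every $m>0$
$$\int_\Omega\varphi\Big(x,\frac{d(\nabla u,K)}{m}\Big)\,\de x\le1\qquad\Longrightarrow\qquad\int_\Omega\varphi\Big(x,\frac{|\nabla u-R|}{Cm}\Big)\,\de x\le1.$$
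\end{proposition}

\begin{proof}
Let $s:=(1+\alpha)/2$, and let $\delta$ and $C_0$ be as in Proposition~\ref{prop:level}. We write
$$h:=d(\nabla u,K)/m,\qquad w:=|\nabla u-R|/m,\qquad M:=2C(V,s)/\delta.$$
Both $t^s$ and $t^\alpha$ are at most $1+\varphi(x,t)$. Hence $\int_\Omega h^s\,\de x\le|\Omega|+1$, and $u\in W^{1,\alpha}(\Omega;\R^n)$ by Remark~\ref{rem:classical}(iii). By Theorem~\ref{thm:classical} on $\Omega$ and Remark~\ref{rem:classical}(ii), there is $\Lambda=\Lambda(\Omega,\alpha,\beta,\gamma)\ge M$ such that the functions
$$v:=w/\Lambda\qquad\text{and}\qquad H:=\max\{w,Mh\}/\Lambda$$
satisfy $\int_\Omega H^s\,\de x\le1$. On a cone $U\subseteq\Omega$ we use~\eqref{eq:mean} with $c=|A_U-R|/m$, Theorem~\ref{thm:classical}, and Remark~\ref{rem:classical}(i) to get
$$\big\langle|w-\langle w\rangle_U|\big\rangle_U\le\frac2m\langle|\nabla u-A_U|\rangle_U\le2C(V,s)\langle h^s\rangle_U^{1/s}=\delta\,\langle(Mh)^s\rangle_U^{1/s}.$$
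Thus~\eqref{eq:osc} holds. Since $H\le\max\{v,h\}$, Proposition~\ref{prop:level} gives
\begin{equation}\label{eq:absorb}
\int_\Omega\varphi(x,v)\,\de x\le\frac12\int_\Omega\varphi(x,v)\,\de x+\frac12+C_0.
\end{equation}
If the integral is finite, as it is in Theorem~\ref{thm:rig}, we deduce $\int_\Omega\varphi(x,v)\,\de x\le1+2C_0$. In general, \eqref{eq:absorb} holds also for $\varphi_j(x,t):=\min\{\varphi(x,t),jt^\alpha\}$, $j\ge1$, because $\varphi_j\in\Phi(\alpha,\beta,\gamma)$ and $\varphi_j\le\varphi$. For $\varphi_j$ the integral is finite, since $v\in L^\alpha(\Omega)$, and the same bound follows as $j\to\infty$. By~\eqref{eq:growth}, the assertion holds with $C:=(1+2C_0)\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rig}]
By~\eqref{eq:pfreeze} we can apply Proposition~\ref{prop:modular} with $K=SO(n)$ and $\varphi(x,t)=t^{p(x)}$. It gives $\|\nabla u-R\|_{L^{p(\cdot)}(\Omega)}\le Cm$ for every $m>\|d(\nabla u,SO(n))\|_{L^{p(\cdot)}(\Omega)}$.
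\end{proof}

\section{Geometric rigidity and Korn's inequality with mixed variable growth}\label{sec:mixed}

We turn to the two mixed growth estimates, which we state together.

\begin{theorem}[Mixed growth]\label{thm:mixed}
Let $K=SO(n)$ or $K=\R^{n\times n}_{\skw}$, and let $p,q\in\mathcal P^{\log}_b(\Omega)$ with $p^-,q^->1$. There is a constant $C=C(\Omega,p^\pm,q^\pm,c_p,c_q)$ with the following property. Suppose that $u\in W^{1,1}(\Omega;\R^n)$, $f\in L^{p(\cdot)}(\Omega)$, and $g\in L^{q(\cdot)}(\Omega)$ satisfy
$$d(\nabla u,K)\le|f|+|g|\quad\text{a.e.\ in $\Omega$},$$
and let $R\in K$ be nearest to $\langle\nabla u\rangle_\Omega$. Then $\nabla u-R=F+G$ a.e.\ in $\Omega$, where
$$\|F\|_{L^{p(\cdot)}(\Omega)}\le C\|f\|_{L^{p(\cdot)}(\Omega)}\qquad\text{and}\qquad\|G\|_{L^{q(\cdot)}(\Omega)}\le C\|g\|_{L^{q(\cdot)}(\Omega)}.$$
\end{theorem}

For $K=SO(n)$ and $q=\mu p$ this is~\cite[Theorem~4.3]{ACFS}. For $K=\R^{n\times n}_{\skw}$ it contains~\cite[Theorem~4.2]{ACFS}: a splitting $eu=f+g$ into matrix fields gives $d(\nabla u,K)\le|f|+|g|$, and $R$ is the skew-symmetric part of $\langle\nabla u\rangle_\Omega$.

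The proof amounts to a choice of $\varphi$. The point of the next lemma is that $\alpha,\beta,\gamma$ do not depend on the number $a$, which will be the ratio of the norms of $g$ and $f$.

\begin{lemma}\label{lem:min}
Let $p,q$ be as in Theorem~\ref{thm:mixed}, and set $\alpha:=\min\{p^-,q^-\}$, $\beta:=\max\{p^+,q^+\}$, and $\gamma:=\exp(n\beta\max\{c_p,c_q\})$. For every $a\ge1$, the function
$$\varphi(x,t):=\min\{(at)^{p(x)},t^{q(x)}\}$$
belongs to $\Phi(\alpha,\beta,\gamma)$.
\end{lemma}

\begin{proof}
Clearly $\varphi(\cdot,1)=1$, and~\eqref{eq:growth} holds because it holds for both entries of the minimum. Given $t\ge1$, put $T:=\min\{at,t^\beta\}$. Since $t^{\beta p(x)}\ge t^{q(x)}$, we have
$$\varphi(x,t)=\min\{T^{p(x)},t^{q(x)}\}\quad\text{for all $x\in\Omega$}.$$
If $t|x-y|^n\le1$, then~\eqref{eq:pfreeze} and $1\le T\le t^\beta$ show that $T^{|p(x)-p(y)|}\le\gamma$ and $t^{|q(x)-q(y)|}\le\gamma$. This gives~\eqref{eq:freeze}.
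\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Write $m_f:=\|f\|_{L^{p(\cdot)}(\Omega)}$ and $m_g:=\|g\|_{L^{q(\cdot)}(\Omega)}$. The statement is symmetric in the pairs $(p,f)$ and $(q,g)$, so we may assume $m_f\le m_g$. If $m_f=0$, we take $F=0$ and apply Proposition~\ref{prop:modular} with $t^{q(x)}$ and any $m>m_g$.

Otherwise, let $\varphi$ be as in Lemma~\ref{lem:min} with $a:=m_g/m_f$. Since $d(\nabla u,K)\le2\max\{|f|,|g|\}$, property~\eqref{eq:growth} gives
$$\varphi\Big(x,\frac{d(\nabla u,K)}{4m_g}\Big)\le\frac12\,\varphi\Big(x,\frac{\max\{|f|,|g|\}}{m_g}\Big)\le\frac12\Big|\frac{f}{m_f}\Big|^{p(x)}+\frac12\Big|\frac{g}{m_g}\Big|^{q(x)}.$$
The right-hand side has integral at most $1$. Proposition~\ref{prop:modular} with $m=4m_g$ then yields
$$\int_\Omega\min\bigg\{\Big|\frac{\nabla u-R}{4Cm_f}\Big|^{p(x)},\,\Big|\frac{\nabla u-R}{4Cm_g}\Big|^{q(x)}\bigg\}\,\de x\le1.$$
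Let $E\subseteq\Omega$ be the set where the minimum equals its first entry. Then $F:=(\nabla u-R)\chi_E$ and $G:=(\nabla u-R)\chi_{\Omega\setminus E}$ satisfy $\|F\|_{L^{p(\cdot)}(\Omega)}\le4Cm_f$ and $\|G\|_{L^{q(\cdot)}(\Omega)}\le4Cm_g$.
\end{proof}

\section{Appendix}

The proof of Theorem~\ref{thm:rig} in~\cite{ACFS} invokes Theorem~\ref{thm:classical} on a cube, whereas we invoked it on $\Omega$ and on $V$. The usual passage from cubes to Lipschitz domains uses a Whitney covering and a weighted Poincar\'e inequality, see~\cite[Lemma~3.2]{Conti}. We show here that this passage also follows from Proposition~\ref{prop:level}, whose proof did not use Theorem~\ref{thm:classical}.

Assume Theorem~\ref{thm:classical} for cubes. Let $1<s<\alpha$, $u\in W^{1,\alpha}(\Omega;\R^n)$, and $h:=d(\nabla u,K)$. A compact subset $U'$ of a domain $U\subseteq\Omega$ can be covered by finitely many open cubes in $U$ with connected union. Comparing the matrices of overlapping cubes, we find $A_{U'}\in K$ with
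\begin{equation}\label{eq:interior}
\|\nabla u-A_{U'}\|_{L^s(U')}\le C(U',U,s)\|h\|_{L^s(U)}.
\end{equation}
As in Remark~\ref{rem:classical}(i), the same constant works for all pairs similar to $(U',U)$.

Let $w:=|\nabla u-A|$ for an arbitrary $A\in K$. Given $\theta\in(0,\frac12)$, fix a compact set $V'\subset V$ with $|V\setminus V'|\le\theta|V|$. For a cone $U\subseteq\Omega$ let $U'$ be the corresponding subset. We apply~\eqref{eq:mean} with $c=\langle w\rangle_{U'}$, and then~\eqref{eq:interior} on $U'$ and H\"older's inequality on $U\setminus U'$. This gives
\begin{align*}
\big\langle|w-\langle w\rangle_U|\big\rangle_U&\le\frac{4}{|U|}\int_{U'}|\nabla u-A_{U'}|\,\de x+\frac2{|U|}\int_{U\setminus U'}\big(w+\langle w\rangle_{U'}\big)\,\de x\\
&\le4C(V',V,s)\langle h^s\rangle_U^{1/s}+6\,\theta^{1-1/s}\langle w^s\rangle_U^{1/s}.
\end{align*}
Let $\delta$ be given by Proposition~\ref{prop:level} for $\beta=\alpha$ and $\gamma=1$. Choosing first $\theta$ small and then $M$ large, we obtain~\eqref{eq:osc} for $w$ and $H:=\max\{w,Mh\}$. We may assume $H\ne0$. We divide both functions by $\|H\|_{L^s(\Omega)}$, apply the proposition with $\varphi(x,t)=t^\alpha$, and absorb. The result is
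$$\|w\|_{L^\alpha(\Omega)}\le C_1\big(\|w\|_{L^s(\Omega)}+\|h\|_{L^\alpha(\Omega)}\big),$$
where $C_1=C_1(\Omega,s,\alpha)$ does not depend on $A$.

Finally, choose a compact set $\Omega'\subset\Omega$ with $C_1|\Omega\setminus\Omega'|^{1/s-1/\alpha}\le\frac12$, and take $A:=A_{\Omega'}$. By~\eqref{eq:interior} and H\"older's inequality,
$$C_1\|w\|_{L^s(\Omega)}\le C\|h\|_{L^\alpha(\Omega)}+\tfrac12\|w\|_{L^\alpha(\Omega)}.$$
The last two estimates give Theorem~\ref{thm:classical} for the exponent $\alpha$ on the arbitrary bounded Lipschitz domain $\Omega$.

\end{document}
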